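# Walls without entanglement and the limits of quantum advantage on planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much quantum communication can speed up a locally checkable labelling problem on a planar network. A constant-round quantum algorithm is known to yield a classical one running in $\tilde O(\sqrt n)$ rounds. We reduce this to $\exp O(\sqrt{\log n\log\log n})$ deterministic rounds, on bounded-degree graphs that are planar or, more generally, exclude a fixed apex minor. Any $o(\log n)$-round quantum algorithm on such graphs yields an $n^{o(1)}$-round classical one. No bound on the number of qubits is assumed.

To prove this, we cut the network by thin walls. We use monogamy of entanglement to route the walls so that their labels can be sampled classically, and then complete the labelling between them.

Finally, we consider families of polynomial growth, such as grids with inputs. There, $n^{o(1)}$ quantum rounds, $O(1)$ quantum rounds and $O(\log^* n)$ classical rounds solve the same problems.

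## 1 Overview

**Quantum advantage for local problems.** In the LOCAL model, the nodes of a graph exchange unbounded messages in synchronous rounds. In quantum-LOCAL, they exchange qubits. Le Gall, Nishimura and Rosmanis [17] gave a problem on rings that takes $O(1)$ quantum rounds and $\Omega(n)$ classical ones. Its solutions cannot be checked locally.

For locally checkable labelling problems (LCLs), the published separations are much smaller. Balliu et al. [2] separated $O(\log n)$ from $\Omega(\log n\cdot\log^{0.99}\log n)$. Flin, Li and Suomela [10] showed that every $O(\log^* n)$-round LCL takes $O(1)$ quantum rounds.

In the other direction, Balliu et al. [2] showed that $T$ quantum rounds can be replaced by $\tilde O(\sqrt{nT})$ classical ones. They name narrowing the gap between their two results as the main open question. They also observe that a better simulation needs techniques that do not extend far beyond quantum theory. Better bounds are known on trees [7], but, to our knowledge, none has been published for planar graphs.

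**The result.** We settle whether a sublogarithmic quantum algorithm can have a polynomial advantage on planar graphs: it cannot.

Fix a minor-closed class $\mathcal C$ in which graphs of radius $t\ge1$ have treewidth $O(t)$. Planar graphs [22], graphs of bounded genus [9], and graphs excluding a fixed apex minor [8] are such classes. Put
$$\Lambda=2^{\lceil\sqrt{\log n\,\log(T\log n)}\,\rceil}.$$

**Theorem 1.** *Fix an LCL and a constant $c$, and consider a $T$-round quantum algorithm, with $1\le T\le n$. Let $\gamma$ be a known bound on the size of balls of radius $6\max(T,r)$, where $r$ is the checking radius. There is a randomised LOCAL algorithm running in $\gamma^2\Lambda^{O(1)}$ rounds with the following property. On any instance in $\mathcal C$ with at most $n$ nodes on which the quantum algorithm fails with probability at most $\varepsilon$, it fails with probability at most $2\varepsilon+n^{-c}$.*

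**From sampling to solving.** By [17], we cannot hope to sample the whole quantum output. As in [2], we sample it on a separating set, and complete the labelling by brute force. Distant parts of the output are independent, so this works when the separating set falls into small, distant pieces. In a large grid, however, a set that leaves only small regions does not fall into such pieces.

**Walls.** We slice the graph along the level sets of a height function, in the manner of Baker [1]. This gives *walls*, with *rooms* between them. Both locally have small treewidth, so they can be cut in few places.

The labels on the two sides of a cut cannot simply be sampled separately, because measuring along a wall may swap entanglement over long distances. Such measurement-induced entanglement is a known obstacle to simulating shallow circuits [3, 21].

**Monogamy.** We are free to choose where a wall runs. Near each cut, we repeatedly offer it two disjoint routes. By monogamy, one of them carries at most half of the entanglement. So entanglement decays exponentially along a well-chosen *arm* of the wall.

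**Collars.** In unbounded dimension, a weakly entangled state need not be close to a separable one. We show that it behaves like one when it is observed through a *collar*, a pair of measurements with few outcomes. The arms can then be replaced by classical randomness.

**Summary and perspectives.** The main technical steps are the construction of sparse cuts (Proposition 6), the decay along arms (Lemma 11), and the collar estimate (Lemma 12).

The theorem has limits. It says nothing about general graphs. It gives no improvement when balls of radius $6T$ are too large, as may happen once $T$ is of order $\log n$. We also do not know whether $\Lambda$ can be replaced by a polylogarithm.

**Notation.** Distance in the input graph $G$ is $d$, and distance inside a subgraph $H$ is $d_H$. Intervals consist of integers. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for Schatten norms. Implicit constants depend only on $\mathcal C$, the LCL and $c$. Table 1 lists the main objects.

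| Object | Description |
|---|---|
| $W_i$, $R_i$ | wall $i$, and the room between walls $i$ and $i+1$ |
| $H_i$, $H_i'$ | thickened wall, thickened room |
| $X_i$, $X_i'$ | sparse sets cutting $H_i$ and $H_i'$ |
| $Z$, $Z_j$ | the zone around a cut, and its layers |
| $F$ | a panel, i.e., a piece of wall between cuts |
| $S$ | the wall vertices that are sampled |
| $Q_i$ | the probes, i.e., the sampled vertices of $R_i$ |

*Table 1: Objects of the construction.*

## 2 Algorithms as commuting measurements

### 2.1 Problems

An *instance* is a bounded-degree graph with input labels and unique identifiers of size polynomial in $n$. The nodes know $n$, an upper bound on their number. An LCL has a finite output alphabet $\Sigma$ and a radius $r$. The *constraint* at $v$ specifies the allowed outputs on the ball of radius $r$ around $v$, given the inputs there. A labelling is *valid* when it satisfies all constraints. An algorithm *solves* the problem when it fails with probability at most $1/n$. Local computation is unrestricted.

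We use two classical tools.

* **Network decomposition** [23]. For any $\ell$, one can deterministically compute in $\ell\operatorname{polylog}n$ rounds a partition into clusters, coloured with $O(\log n)$ colours. Vertices of one cluster are within distance $\ell\operatorname{polylog}n$ of each other. Distinct clusters of one colour are at distance more than $\ell$.
* **Derandomisation** [13, 23]. Suppose that a $t$-round randomised algorithm violates fewer than one constraint in expectation, on each instance. Then some deterministic algorithm solves the problem in $t\operatorname{polylog}n$ rounds.

### 2.2 Light cones

The nodes of a quantum algorithm start unentangled, and their registers have arbitrary finite dimension. We assume $T\ge r$, adding idle rounds if necessary, and put $u=2T$.

**Definition 2.** The *light cone* $A^+$ of a vertex set $A$ consists of the vertices within distance $T$ of $A$. Two sets are *far* when their distance exceeds $u$.

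Far sets have disjoint light cones, and no constraint involves both.

Purify the algorithm, so that it alternates unitaries at nodes with swaps along edges. Then conjugate the final measurements by this circuit. We obtain a register $\mathcal H_v$ for each node, a product vector $\Omega\in\bigotimes_v\mathcal H_v$, and projective measurements $(P_v^x)_{x\in\Sigma}$ such that:

* all the $P_v^x$ commute;
* $P_v^x$ acts on the registers in $\{v\}^+$, and is determined by the $O(T)$-neighbourhood of $v$;
* the output $(x_v)$ has probability $\|\prod_vP_v^{x_v}\Omega\|^2$.

To *measure* a set is to perform these measurements at its vertices. The order does not matter. We identify a light cone, or a part of one, with the corresponding quantum system.

### 2.3 Entanglement

Let $E(\mathsf A:\mathsf Y)$ denote squashed entanglement. We need only the following properties.

* **(E1)** It is at most half the mutual information $I(\mathsf A:\mathsf Y)$ [6].
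* **(E2)** It does not increase, on average over the outcome, when one side is measured or partly discarded. Adjoining an uncorrelated system to one side does not change it [6].
* **(E3)** $E(\mathsf A:\mathsf Y)+E(\mathsf A':\mathsf Y)\le E(\mathsf A\mathsf A':\mathsf Y)$ [16].
* **(E4)** There is an absolute constant $C$ such that, for every state $\omega$ on $\mathsf A\mathsf Y$, some separable state $\omega'$ satisfies
$$\|\operatorname{Tr}_{\mathsf A}[a(\omega-\omega')]\|_1\le C\sqrt{E(\mathsf A:\mathsf Y)_\omega}$$
for all operators $a$ on $\mathsf A$ with $\|a\|\le1$.

Property (E4) follows from the bound of Brandão, Christandl and Yard [4], in the form recalled in [18]:
$$E\ \ge\ \frac1{16\ln2}\min_{\omega'\text{ separable}}\|\omega-\omega'\|^2_{\text{1-LOCC}}.$$
Indeed, for Hermitian $a$, measure $(1\pm a)/2$ on $\mathsf A$ and then measure $\mathsf Y$ optimally. For general $a$, treat its real and imaginary parts separately.

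Earlier limits on quantum-LOCAL that go beyond causality concern specific colouring problems [12, 14, 15]. Here, properties (E1)–(E4) supply the specifically quantum input.

## 3 Walls and rooms

### 3.1 Heights

A *height function* is a map $h$ from vertices to integers that changes by at most one along each edge. Distance from a root would serve our purpose, but cannot be computed locally. We use exponential shifts [19, 20] instead.

**Lemma 3.** *For any $b\ge1$, a height function can be computed in $O(b\log n)$ rounds such that the following holds with probability at least $1-n^{-c-1}$. For every ball of radius $b$ and every interval $I$ of size at most $9u$, the vertices of the ball with height in $I$ induce a graph of treewidth at most $w=O(T\log n)$. The bound $w$ does not depend on $b$.*

**Proof.** Each vertex $z$ draws an exponential variable $\xi_z$ of mean $b$. Put
$$f_z(v)=d(v,z)-\lfloor\xi_z\rfloor,\qquad h(v)=\min_zf_z(v),$$
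and call a minimiser a *centre* of $v$. With the required probability, all $\xi_z$ are $O(b\log n)$, which gives the running time.

Consider the ball of radius $b$ around $x$. If $z$ is a centre of one of its vertices, then $d(x,z)-\xi_z$ is within $2b+1\le3b$ of its minimum over all $z$. Condition on which $m$ of these values are smallest, and on all the others. By memorylessness, each of the $m$ smallest lies more than $3b$ below the $(m+1)$th with probability at least $e^{-3}$, independently. So there are more than $m$ centres with probability at most $(1-e^{-3})^m$. For some $m=O(\log n)$, we may thus assume that every ball has at most $m$ centres.

Let $a=\min I$, and let $A$ be the union of the sets $\{f_z<a\}$ over these centres. It has at most $m$ components, and contains no vertex with height in $I$. Every vertex of the ball with height in $I$ is within distance $9u$ of $A$ or of a centre: follow a shortest path to its centre.

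Take the subgraph induced by the vertices within distance $9u$ of $A$ or of a centre, and contract each component of $A$. This minor contains the graph in the statement. Each of its vertices is within distance $9u$ of one of at most $2m$ vertices. Its components therefore have radius $O(mu)$, and hence treewidth $O(mu)$. $\square$

We assume from now on that the conclusion of Lemma 3 holds.

### 3.2 Sparse cuts

**Definition 4.** A vertex set $X$ in a graph $H$ is *$(s,\rho)$-sparse* when every set of $d_H$-diameter at most $\rho$ contains at most $s$ of its vertices. It is *$D$-bounding* when every component of $H-X$ has $d_H$-diameter at most $D$.

The *$\ell$-classes* of $X$ are the classes of the equivalence relation generated by $d_H(x,y)\le\ell$.

**Lemma 5.** *If $X$ is $(s,\rho)$-sparse and $\rho\ge s\ell$, then its $\ell$-classes have at most $s$ vertices and diameter at most $s\ell$.*

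**Proof.** A larger class would contain $s+1$ vertices connected by links of length at most $\ell$. These form a set of diameter at most $s\ell$, contradicting sparsity. The diameter bound follows from the size bound. $\square$

**Proposition 6.** *There is $s=\Lambda^{O(1)}$ such that the following holds for every integer $\rho\ge1$. Let $H$ have at most $n$ vertices, and let its balls of radius $s\rho$ induce graphs of treewidth at most $w$. Then an $(s,\rho)$-sparse, $s\rho$-bounding set can be computed in $s\rho$ rounds.*

Appendix A contains the proof. What matters is that $s$ does not depend on $\rho$, so that we may use the proposition at two scales. Put
$$\tau=2k+7,\qquad \ell=2(\tau+2)u,\qquad \rho=s\ell,\qquad D=10s^3\gamma\rho,\qquad \rho'=10sD,$$
where $k=O(s\gamma+\log n)$ is fixed in Section 4.2. We apply Lemma 3 with $b=s\rho'$. All these parameters are at most $\gamma^2\Lambda^{O(1)}$.

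### 3.3 Walls

For each integer $i$, we define several sets by the value of $h-4ui$.

* The *wall* $W_i$ has values in $[1,3u]$. Its *lower strip* has values in $[1,u]$, and its *upper strip* in $[2u+1,3u]$.
* The *gap* above $W_i$ has values in $[3u+1,4u]$.
* The induced subgraph $H_i$ has values in $[1-u,4u]$.
* The induced subgraph $H_i'$ has values in $[1-u,8u]$. It contains $H_i$ and $H_{i+1}$.

Distinct walls are far, and so are the two strips of a wall. Two vertices of $W_i$ at distance at most $u$ are at the same distance in $H_i$. The same holds in $H_i'$ for vertices with values in $[1,7u]$.

By Proposition 6, we compute an $(s,\rho)$-sparse, $s\rho$-bounding set $X_i$ in $H_i$. We also compute an $(s,\rho')$-sparse, $s\rho'$-bounding set $X_i'$ in $H_i'$. Put
$$\overline Q_i=\{v:\ h(v)-4ui\in[1,7u],\ \ d_{H_i'}(v,X_i')\le u\}.$$

**Definition 7.** A *cut* is an $\ell$-class of $X_i$. Its *zone* consists of the vertices of $W_i$ within $d_{H_i}$-distance $\tau u$ of it. The cut is *kept* when its zone is far from $\overline Q_{i-1}\cup\overline Q_i$. Let $X_i^*$ be the union of the kept cuts.

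By Lemma 5, a cut has at most $s$ vertices and diameter at most $\rho$. Distinct zones are far, by the choice of $\ell$. The zone of a kept cut is far from every $\overline Q_j$, since for $j\notin\{i-1,i\}$ this follows from heights.

**Lemma 8.** *The set $X_i^*$ is $D$-bounding in $H_i$.*

**Proof.** We first show that $B=X_i\setminus X_i^*$ is $(2s^2\gamma,\rho'/2)$-sparse. Consider the discarded cuts meeting some set of diameter at most $\rho'/2$. The zone of each contains a vertex within $d_{H_j'}$-distance $2u$ of some $x\in X_j'$, with $j\in\{i-1,i\}$. For fixed $j$, these vertices $x$ have mutual distances in $H_j'$ at most
$$\rho'/2+2(\rho+\tau u+2u)\le\rho',$$
so there are at most $s$ of them. Each serves at most $\gamma$ zones, because zones are disjoint. There are thus at most $2s\gamma$ such cuts, each with at most $s$ vertices.

Now take a path in $H_i-X_i^*$. Its consecutive visits to $B$ are at distance at most $s\rho+2\le3s\rho$. By Lemma 5, all these visits lie in a set of diameter at most $6s^3\gamma\rho$. The two ends of the path add at most $2(s\rho+1)$, giving at most $D$. A path that avoids $B$ has its ends within distance $s\rho$. $\square$

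From now on, "zone" refers to a kept cut. We divide a zone $Z$ into *layers* $Z_1,\dots,Z_\tau$. Layer $Z_j$ consists of the vertices whose $d_{H_i}$-distance from the cut is greater than $(j-1)u$ and at most $ju$, with distance zero included in $Z_1$. Layers whose indices differ by at least two are far, and
$$|Z_1\cup Z_2\cup Z_3|\le s\gamma.\tag{1}$$
Let $O$ be the set of wall vertices outside all zones. It is far from $Z_j$ for $j<\tau$.

A *panel* is the part of $W_i$ lying in one component of $H_i-X_i^*$, with all first layers removed. Panels have $d_{H_i}$-diameter at most $D$. Distinct panels are far, because a path of length at most $u$ from a panel cannot reach $X_i^*$.

### 3.4 Rooms

Fix a zone $Z$ and a panel $F$, and write $F_j=F\cap Z_j$. We call the $k$ sets $F_4,F_6,\dots,F_{2k+2}$ *switches*. Distinct switches are far.

In each switch, we will retain either its part in the lower strip or its part in the upper strip. The choice is made in Section 4.1. Let $S$ consist of these retained parts and all wall vertices outside switches. The *arm* of $(Z,F)$ is $S\cap(F_4\cup\dots\cup F_\tau)$.

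**Example 9.** In a square grid, with $h$ the vertical coordinate, walls are horizontal bands and a cut is a short vertical segment. Two arms leave each cut. Each arm is a row of full-height blocks, joined by bridges that run along either the top or the bottom of the band.

The *room* $R_i$ consists of:

* the gap above $W_i$;
* the omitted vertices of the switches of $W_i$ that retain their lower strip;
* the omitted vertices of the switches of $W_{i+1}$ that retain their upper strip.

The rooms partition the complement of $S$. The *probes* of $R_i$ are the vertices of $Q_i=R_i\cap\overline Q_i$. A *cell* is the part of $R_i\setminus Q_i$ lying in one component of $H_i'-X_i'$.

**Lemma 10.** *For any choice of strips, distinct rooms are far, and distinct cells are far. Cells have diameter at most $s\rho'$.*

**Proof.** Let $v,v'\notin S$ be at distance at most $u$. If both lie in gaps, they lie in the same one.

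Otherwise, say that $v$ lies in a switch of $W_i$ retaining its lower strip; the other case is symmetric. Then $h(v)-4ui\in[u+1,3u]$, so $v'$ lies in $W_i$ or in the gap above it. If $v'\in W_i$, it lies in the same switch as $v$. Either way, both vertices are in $R_i$.

If neither vertex is a probe, a shortest path between them lies in $H_i'$ and avoids $X_i'$. They are then in the same cell. The diameter bound holds because $X_i'$ is $s\rho'$-bounding. $\square$

## 4 Arms as classical sources

### 4.1 Decay along an arm

Fix $Z$ and $F$ again. The two *ends* of their arm are the disjoint systems
$$\mathsf A=F_3^+\setminus F_2^+\qquad\text{and}\qquad\mathsf Y=F_\tau^+.$$

**Lemma 11.** *The strips can be chosen so that, after the arm is measured in the state $\Omega$, the expectation of $E(\mathsf A:\mathsf Y)$ over the outcome is at most $2^{-k}n\log|\Sigma|$.*

**Proof.** For odd $j$ with $3\le j\le\tau-4$, put $\mathsf I_j=(F_3\cup\dots\cup F_j)^+$. This is disjoint from $\mathsf Y$. Let $e_j$ be the expectation of $E(\mathsf I_j:\mathsf Y)$ after measuring the part of the arm in layers above $j$. We choose the strips from the outside inwards.

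To bound $e_{\tau-4}$, first measure $F_{\tau-3}$ and $F_{\tau-1}\cup F_\tau$. The layers up to $\tau-3$ are far from those from $\tau-1$ on. So, for every outcome, $\mathsf I=\mathsf I_{\tau-4}$ and $\mathsf Y$ are uncorrelated. Next measure $F_{\tau-2}$, with outcome $x$. This acts on neither system, so
$$I(\mathsf Y:\mathsf I\mid x)\le I(\mathsf Y:\mathsf I)+I(\mathsf Y:x\mid\mathsf I)\le 0+H(x)\le n\log|\Sigma|.$$
By (E1), $e_{\tau-4}\le n\log|\Sigma|$.

To pass from $j+2$ to $j$, first measure $F_{j+2}$. This acts within $\mathsf I_{j+2}$, so by (E2) the expected entanglement remains at most $e_{j+2}$. Everything measured so far lies in layers $j+2$ or higher. Hence $\mathsf I_j$ is still in its initial pure state, uncorrelated with the rest.

Let $\mathsf L$ and $\mathsf L'$ be the light cones of the two strips of the switch $F_{j+1}$, with $\mathsf I_j$ removed. They are disjoint subsystems of $\mathsf I_{j+2}$. By (E2) and (E3),
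$$\mathbb E\,E(\mathsf L:\mathsf Y)+\mathbb E\,E(\mathsf L':\mathsf Y)\le e_{j+2}.$$
Retain a strip whose term is smallest, say that of $\mathsf L$. This choice depends on expectations only, and not on outcomes.

Adjoining $\mathsf I_j$ to $\mathsf L$ does not change the entanglement. Measuring the retained strip acts within $\mathsf L\mathsf I_j$, and afterwards we discard $\mathsf L$. By (E2), $e_j\le e_{j+2}/2$.

After $k$ steps, $e_3\le2^{-k}n\log|\Sigma|$. Finally, $\mathsf A\subseteq\mathsf I_3$. $\square$

### 4.2 Replacing the arms

Property (E4) controls only tests that act on $\mathsf A$ alone. Our measurements also involve other systems. The next lemma, proved in Appendix B, bridges this difference with no dependence on dimension.

**Lemma 12.** *Let $\omega,\omega'$ be states on $\mathsf A\mathsf Y$, let $\xi$ be a state on $\mathsf U\mathsf V$, and let $\theta$ be a state on $\mathsf B\mathsf Y'$. Let $0\le M\le1$ act on $\mathsf A\mathsf U$, and $0\le M'\le1$ on $\mathsf V\mathsf B$. Put*
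$$\Phi(\omega)=\operatorname{Tr}_{\mathsf{AUVB}}[(M\otimes M')(\omega\otimes\xi\otimes\theta)].$$
*If $\|\operatorname{Tr}_{\mathsf A}[a(\omega-\omega')]\|_1\le\eta$ for all $a$ on $\mathsf A$ with $\|a\|\le1$, then*
$$\|\Phi(\omega)-\Phi(\omega')\|_1\le3\eta^{1/3}.$$

Let $Q$ be the union of the $Q_i$ over all even $i$, or over all odd $i$. The *true experiment* measures $S\cup Q$, starting with the arms.

Distinct arms are far, so their outcomes are independent, and they leave a product state over their light cones. The remaining vertices lie in the first three layers of zones, in $O$, or in $Q$. Their light cones meet that of an arm only within its ends.

The *modified experiment* also starts by measuring the arms. It then replaces the state $\omega$ on the ends of each arm by a separable state $\omega'$ given by (E4), and performs the remaining measurements.

**Proposition 13.** *For a suitable $k=O(s\gamma+\log n)$, the two experiments give distributions on labellings of $S\cup Q$ within total variation distance $n^{-c-1}$.*

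**Proof.** We replace the states one arm at a time. Consider the arm of $(Z,F)$. If $F_3$ is empty, then $\mathsf A$ is trivial and no replacement is needed. So there are at most $n$ replacements.

Condition on the outcomes on all arms and on all second layers. Put
$$\mathsf U=F_3^+\cap F_2^+,\qquad\mathsf V=Z_1^+\cap F_2^+,\qquad\mathsf B=Z_1^+\setminus F_2^+.$$
Since $F_3$ and $Z_1$ are far, the systems $\mathsf A,\mathsf U,\mathsf V,\mathsf B$ are disjoint. Measuring $F_3$ acts on $\mathsf A\mathsf U$, and measuring $Z_1$ acts on $\mathsf V\mathsf B$. No other remaining measurement acts on these four systems, or on $F_2^+$.

The set $F_2$ is far from all arms and from the rest of the second layers. So, after discarding registers that are never used again, the state is $\omega\otimes\xi\otimes\theta$. Here $\omega$ is on $\mathsf A\mathsf Y$, $\xi$ is on $\mathsf U\mathsf V$, and $\theta$ is on $\mathsf B\mathsf Y'$, where $\mathsf Y'$ contains everything else.

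Apply Lemma 12 to each outcome on $F_3\cup Z_1$. By (1), there are at most $|\Sigma|^{s\gamma}$ outcomes. The other remaining measurements act on $\mathsf Y\mathsf Y'$, so they do not increase the trace distance. By (E4), Jensen's inequality and Lemma 11, the replacement changes the distribution by at most
$$3C^{1/3}\,|\Sigma|^{s\gamma}\,\bigl(2^{-k}n\log|\Sigma|\bigr)^{1/6}.$$
This is at most $n^{-c-2}$ for some $k=O(s\gamma+\log n)$. $\square$

## 5 The simulation

### 5.1 The algorithm

**Proof of Theorem 1.** We may assume $n\ge3$. First compute the heights, cuts, zones and panels. Each set treated below is handled by a leader, which gathers its neighbourhood and computes with classical descriptions of the states. If a step cannot be completed in time, its nodes output arbitrary labels.

*Step 1: arms.* For each pair $(Z,F)$, choose the strips as in Lemma 11 and sample the labels of the arm. Write the resulting separable state as
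$$\omega'=\sum_\lambda p_\lambda\,\alpha_\lambda\otimes\beta_\lambda,$$
and sample $\lambda$. Given these samples, the modified experiment is in a product state over the individual ends and the other registers still in use.

*Step 2: the rest of the walls.* Sample the labels of $Z_1\cup Z_2\cup Z_3$ for each zone, and of $F\cap O$ for each panel. These sets are pairwise far, and each end meets the light cone of at most one of them. So their labels are independent given Step 1, and each law is determined locally.

*Step 3: probes.* Probes are far from all zones. After Step 2, the state on their light cones is therefore a product, with one factor for each panel and one for each untouched register.

Link two probes of $Q_i$ when they are within distance $u$ of each other, or both within distance $u$ of a common panel. Such a panel lies in $W_i$ or $W_{i+1}$. Assign to each probe a vertex of $X_i'$ within $d_{H_i'}$-distance $u$. Linked probes get vertices at distance at most $D+4u\le2D$ in $H_i'$. By Lemma 5, each connected group of probes has diameter at most $2sD+2u$.

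Sample each group from its law conditional on Steps 1 and 2, independently of the other groups. Rooms of the same parity share no wall. So distinct groups of the same parity act on distinct factors, and are indeed conditionally independent. For each parity, the labels on $S\cup Q$ thus have exactly the law of the modified experiment. We do not need the joint law of the two parities.

*Step 4: cells.* In each cell, search for labels that satisfy all constraints involving the cell. By Lemma 10, such a constraint involves only that cell, $S$, and probes of the same room.

Suppose that, for each parity, the labels on $S\cup Q$ extend to a valid labelling of $G$. Then every search succeeds. Any constraint involving no cell is supported in $S\cup Q_i$ for a single $i$, so it is satisfied too. The output is then valid.

By Lemma 3 and Proposition 13, the failure probability is at most
$$n^{-c-1}+2(\varepsilon+n^{-c-1})\le2\varepsilon+n^{-c}.$$
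All steps take $O(s\rho'\log n)=\gamma^2\Lambda^{O(1)}$ rounds. $\square$

### 5.2 Consequences

**Corollary 14.** *Consider an LCL on a family of bounded-degree instances in $\mathcal C$, for example planar ones.*

1. *If it is solvable in $O(1)$ quantum rounds, it is solvable in $\exp O(\sqrt{\log n\log\log n})$ deterministic rounds.*
2. *If it is solvable in $o(\log n)$ quantum rounds, it is solvable in $n^{o(1)}$ deterministic rounds.*

**Proof.** Run the quantum algorithm with parameter $4n$, so that $\varepsilon\le1/(4n)$. Apply Theorem 1 with $c=2$ and $\gamma=2^{O(T)}$. The expected number of violated constraints is at most $1/2+1/n<1$, so we may derandomise. $\square$

Say that a family of instances has *small witnesses* when, for some polynomial $p$, every ball of radius $t$ in an instance also occurs, with its inputs, as a ball in an instance with at most $p(t)$ nodes. Square grids and square tori with arbitrary inputs are examples. So is any family of polynomial growth that is closed under induced subgraphs.

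**Corollary 15.** *For an LCL on a family in $\mathcal C$ with small witnesses, the following are equivalent:*

1. *it is solvable in $n^{o(1)}$ quantum rounds;*
2. *it is solvable in $O(\log^*n)$ deterministic rounds;*
3. *it is solvable in $O(1)$ quantum rounds.*

**Proof.** Both (2) and (3) imply (1). Assume (1). Then $\gamma$ is polynomial in $T$, so the preceding proof gives a deterministic algorithm with running time $t(n)=n^{o(1)}$.

We apply the speedup argument of Chang, Kopelowitz and Pettie [5]. Choose a constant $N$ with $p(2t')\le N$, where $t'=t(N)+r+1$. Colour the instance with $N$ colours, so that vertices within distance $2t'$ get distinct colours. Then run the algorithm for size $N$, using colours as identifiers. Each ball of radius $t'$ occurs in a legal instance with at most $N$ nodes, so every constraint is satisfied.

The colouring takes $O(\log^*n)$ deterministic rounds, or $O(1)$ quantum rounds by [10]. $\square$

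## A Sparse cuts

We prove Proposition 6 here. The first lemma is standard, and uses closure under least common ancestors as in [11].

**Lemma 16.** *Let $P$ have $p$ vertices and treewidth at most $w$, and let $K\ge1$. There is a set $J$ of at most $2K(w+1)$ vertices such that each component of $P-J$ has at most $p/K$ vertices and at most $2(w+1)$ neighbours in $J$.*

**Proof.** Root a tree decomposition. Repeatedly mark a lowest node whose subtree contains more than $p/K$ vertices not yet removed, and remove those vertices. This marks at most $K$ nodes. Closing under least common ancestors at most doubles their number. Each component of the unmarked part of the tree is then adjacent to at most two marked nodes. Let $J$ be the union of the marked bags. $\square$

**Lemma 17.** *Let $g$ be a height function on $H$, and $I$ an interval of size $L_j=\rho(6w+9)^j$. Let $P$ be a union of components of $H[g^{-1}(I)]$, with fewer than $K^j$ vertices and treewidth at most $w$. Then some $X\subseteq P$ meets every path in $P$ joining the two extreme levels of $I$. Moreover, $X$ is a union of groups of size at most $2K(w+1)$, at mutual $d_H$-distance more than $\rho$.*

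**Proof.** We use induction on $j$. For $j=0$, the graph $P$ is empty.

Otherwise, take $J$ from Lemma 16, and divide $I$ into $2w+3$ intervals of size $3L_{j-1}$. For each component $P'$ of $P-J$, one of these intervals contains the height of no neighbour of $P'$ in $J$. Let $I'$ be its middle third, and put $P''=P'\cap g^{-1}(I')$.

Since $L_{j-1}\ge\rho$, a path of length at most $\rho$ from $P''$ has all its heights in the chosen interval. It can therefore neither leave $P$ nor reach $J$, so it stays in $P'$. In particular, $P''$ is a union of components of $H[g^{-1}(I')]$. It has fewer than $K^{j-1}$ vertices, so induction gives a set $X_{P'}\subseteq P''$.

Put $X=J\cup\bigcup_{P'}X_{P'}$, with $J$ as one new group. By the preceding paragraph, the groups are at mutual distance more than $\rho$. A path that crosses $I$ and avoids $J$ lies in some $P'$. It contains a subpath crossing $I'$ within $P''$, and so meets $X_{P'}$. $\square$

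**Proof of Proposition 6.** Take $K=\Lambda$, $j=\lfloor\log n/\log\Lambda\rfloor+1$ and $L=L_j$. Then $K^j>n$. Since $\log(6w+9)=O(\log(T\log n))$, we have $L\le\rho\Lambda^{O(1)}$.

Compute a network decomposition of $H$ with separation $2L+\rho$. For each cluster, let $g$ be the distance in $H$ to the cluster. Apply Lemma 17 with $I=[1,L]$ and $P=H[g^{-1}(I)]$. This graph lies in a ball of radius $L\operatorname{polylog}n$, so it has treewidth at most $w$ if $s$ is a large enough power of $\Lambda$. Let $X$ be the union of the resulting sets.

A set of diameter at most $\rho$ meets at most one group for each colour. So it contains $O(Kw\log n)$ vertices of $X$. A path in $H-X$ starting in a cluster stays within distance $L$ of that cluster. So $X$ is $(L\operatorname{polylog}n)$-bounding. The computation takes $L\operatorname{polylog}n$ rounds. A suitable $s=\Lambda^{O(1)}$, independent of $\rho$, gives all three bounds. $\square$

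## B Collars

We prove Lemma 12 here. For any state $\mu$ on $\mathsf C\mathsf D$ and any operator $z$ on $\mathsf C$,
$$\|\operatorname{Tr}_{\mathsf C}[z\mu]\|_1\ \le\ \|\mu_{\mathsf C}^{1/2}z\,\mu_{\mathsf C}^{1/2}\|_1\ \le\ \|\mu_{\mathsf C}^{1/4}z\,\mu_{\mathsf C}^{1/4}\|_2.\tag{2}$$
The first inequality is an equality for pure $\mu$, by Schmidt decomposition. In general, purify $\mu$ and use that partial trace contracts the trace norm. The second inequality is Hölder's.

**Proof of Lemma 12.** By convexity, we may take $\xi$ pure, with Schmidt decomposition $\sum_i\sqrt{q_i}\,|i\rangle|i\rangle$. Put
$$\alpha=(\omega_{\mathsf A}+\omega'_{\mathsf A})/2,\qquad\beta=\theta_{\mathsf B}.$$
Compressing $M$ and $M'$ to the supports, we may take $\alpha$ and $\beta$ invertible.

With $M_{ij}=\langle i|M|j\rangle$, and likewise for $M'$, put
$$\Gamma=\sum_{i,j}\sqrt{q_iq_j}\;M_{ij}\otimes M'_{ij}.$$
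Then $0\le\Gamma\le1$ and $\Phi(\omega)=\operatorname{Tr}_{\mathsf{AB}}[\Gamma(\omega\otimes\theta)]$.

Consider
$$\widetilde\Gamma=(\alpha\otimes\beta)^{1/4}\,\Gamma\,(\alpha\otimes\beta)^{1/4}=\sum_{i,j}m_{ij}\otimes m'_{ij},$$
where $m_{ij}=(q_iq_j)^{1/4}\alpha^{1/4}M_{ij}\alpha^{1/4}$, and $m'_{ij}$ is defined in the same way from $\beta$ and $M'$. By Hölder's inequality,
$$\sum_{i,j}\|m_{ij}\|_2^2=\|(\alpha\otimes\xi_{\mathsf U})^{1/4}M(\alpha\otimes\xi_{\mathsf U})^{1/4}\|_2^2\le1,$$
and the same bound holds for $m'$. By Cauchy–Schwarz, $\widetilde\Gamma$ has nuclear norm at most one as a tensor in two Hilbert–Schmidt spaces. It therefore has a Schmidt decomposition
$$\widetilde\Gamma=\sum_\nu t_\nu\,e_\nu\otimes f_\nu,\qquad t_\nu\ge0,\qquad\sum_\nu t_\nu\le1,$$
with $(e_\nu)$ and $(f_\nu)$ orthonormal.

Thus $\Gamma=\sum_\nu a_\nu\otimes b_\nu$, where $a_\nu=t_\nu\alpha^{-1/4}e_\nu\alpha^{-1/4}$ and $b_\nu=\beta^{-1/4}f_\nu\beta^{-1/4}$. Orthonormality gives
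$$a_\nu=\operatorname{Tr}_{\mathsf B}\bigl[\Gamma\,(1\otimes\beta^{1/4}f_\nu^*\beta^{1/4})\bigr],$$
so $\|a_\nu\|\le\|\Gamma\|\,\|\beta^{1/4}f_\nu^*\beta^{1/4}\|_1\le1$. By (2), we also have $\|\operatorname{Tr}_{\mathsf B}[b_\nu\theta]\|_1\le1$. Hence each term $a_\nu\otimes b_\nu$ contributes at most $\eta$ to $\|\Phi(\omega)-\Phi(\omega')\|_1$.

Fix $\delta>0$. At most $\delta^{-2}$ terms have $t_\nu>\delta^2$, and together they contribute at most $\eta\delta^{-2}$. Let $z$ be the sum of the other terms. Then
$$\|(\alpha\otimes\beta)^{1/4}z\,(\alpha\otimes\beta)^{1/4}\|_2^2=\sum_{t_\nu\le\delta^2}t_\nu^2\le\delta^2.$$
Apply (2) to the state
$$\mu=\tfrac12\bigl(\omega\otimes|0\rangle\langle0|+\omega'\otimes|1\rangle\langle1|\bigr)\otimes\theta,$$
whose marginal on $\mathsf A\mathsf B$ is $\alpha\otimes\beta$. This gives
$$\|\operatorname{Tr}_{\mathsf{AB}}[z(\omega\otimes\theta)]\|_1+\|\operatorname{Tr}_{\mathsf{AB}}[z(\omega'\otimes\theta)]\|_1\le2\delta.$$
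The total is at most $\eta\delta^{-2}+2\delta$. Take $\delta=\eta^{1/3}$, or let $\delta\to0$ if $\eta=0$. $\square$
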